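\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lipschitz extension into Wasserstein spaces]
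{Lipschitz extension into Wasserstein spaces\\and hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lipschitz maps from a doubling subset of a metric space into the Wasserstein space $\W_p(X)$ extend to the whole space, for every $1\le p\le\infty$ and every complete separable quasiconvex space $X$. The loss is logarithmic in the doubling constant and is independent of $p$ and of the dimension, curvature, and topology of $X$. As a consequence, harmonic maps from planar domains into Wasserstein spaces are H\"older continuous. The dependence on the domain cannot be removed: Kirszbraun's theorem fails for $\W_2(\R^3)$ even up to a constant factor. Moreover, this space is not a Lipschitz retract of any normed space, and no rule for averaging $n$ measures in it is more stable than their mixture by more than a constant factor. In contrast, the space of compact subsets of $X$ is always an absolute Lipschitz retract.
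\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete separable metric space and let $1\le p\le\infty$. The \emph{Wasserstein space} $\W_p(X)$ consists of the Borel probability measures on $X$ with finite $p$th moment, or with bounded support if $p=\infty$. Its metric is
\[
W_p(\mu,\nu)=\inf_\pi\|d\|_{L_p(\pi)},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The uniform measures on $Q$-tuples form a copy of the symmetric product $\Q_Q(X)$, the target of Almgren's multiple-valued maps~\cite{Almgren,DLS}. On this subset $W_\infty$ is the bottleneck matching metric and $\sqrt Q\,W_2$ is Almgren's metric.

For metric spaces $M$ and $Y$, let $e(M,Y)$ be the infimum of all $\lambda\ge1$ such that every $L$-Lipschitz map from a subset of $M$ to $Y$ has a $\lambda L$-Lipschitz extension to $M$. The space $Y$ is an \emph{absolute Lipschitz retract} if $e(M,Y)$ is bounded independently of $M$. We call $X$ \emph{$K$-quasiconvex} if any two points $x,y$ are joined by a $Kd(x,y)$-Lipschitz path defined on $[0,1]$.

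Answering a question of De Pauw (see~\cite{BDG}), Kovalev~\cite{Kovalev} proved that $\Q_Q(X)$ is an absolute Lipschitz retract whenever $X$ is, with a loss of order $Q$. He asked whether the loss can be independent of $Q$. Some growth is unavoidable. The map sending $z\in S^1$ to its $Q$th roots is $O(1/Q)$-Lipschitz into $\Q_Q(\mathbb C)$, and since the product of the roots is $\pm z$, every continuous extension to the disk has a value containing $0$. Thus the extension theory of $Q$-valued maps degenerates as $Q\to\infty$, already on the circle, and gives no information about the limiting space $\W_p(X)$.

Our main result is that the limiting space has an extension theory of its own, which asks much less of $X$. Recall that $A$ is \emph{$\lambda$-doubling}, $\lambda\ge2$, if each ball in $A$ is covered by $\lambda$ balls of half the radius. The letters $C,c$ denote positive absolute constants, and $C_p,c_p$ depend only on $p$.

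\begin{theorem}\label{thm:main}
Let $X$ be $K$-quasiconvex and $1\le p\le\infty$. If $A$ is a $\lambda$-doubling subset of a metric space $M$, then every $L$-Lipschitz map $f\colon A\to\W_p(X)$ has an extension $F\colon M\to\W_p(X)$ with
\[
\Lip(F)\le CKL\log\lambda .
\]
\end{theorem}

For a length space $X$, the loss is therefore $O(\log n)$ for $n$-point sets and $O(m)$ for subsets of $m$-dimensional normed spaces. In particular $\W_p(X)$ is Lipschitz $k$-connected for every $k$, even if $X$ is a circle or a graph. By the theorems of Lang and Schlichenmaier~\cite{LS}, extension is then possible whenever $A$ or $M\setminus A$ has finite Nagata dimension. For $p>1$ the quasiconvexity hypothesis is necessary: by~\cite{Lisini}, an $L$-Lipschitz path from $\delta_x$ to $\delta_y$ is carried by curves from $x$ to $y$ of average length at most $L$.

For Banach space targets, the bound $O(\log n)$ and the bound $O(m)$ go back to Johnson, Lindenstrauss, and Schechtman~\cite{JLS}, and the bound $O(\log\lambda)$ is due to Lee and Naor~\cite{LN}. These results pass to every target with a Lipschitz barycenter map~\cite{Ohta,Basso}. This covers $\W_1(X)$, which is a convex subset of a Banach space; see also~\cite{AP}. For $p>1$, moving a fraction $\eps$ of the mass a unit distance costs $\eps^{1/p}$, and convex combinations of measures are only H\"older continuous in their coefficients. Lavenant~\cite[Theorem 4.4]{Lavenant} extended Lipschitz maps from the boundary of a Euclidean domain into $\W_2$ of a compact convex set by contracting to a Dirac mass. As he points out, the resulting constant is not controlled by that of the data. We know of no earlier bound of the kind in Theorem~\ref{thm:main} for $\W_2(\R^d)$ with $d\ge2$, even for $A=S^1$.

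For Euclidean domains the dependence on the dimension improves. The next theorem matches, for fixed $p$, the bound $O(\sqrt m)$ of~\cite{LN} for Banach space targets.

\begin{theorem}\label{thm:euclid}
If $X$ is $K$-quasiconvex, then $e(\R^m,\W_p(X))\le CK\sqrt{m\min(p,m)}$.
\end{theorem}

Harmonic maps into $\W_2$ were introduced by Brenier~\cite{Brenier} and studied by Lavenant~\cite{Lavenant}. In two dimensions, energy minimizing $Q$-valued maps are H\"older continuous with the sharp exponent $1/Q$~\cite{DLS}. This degeneration also disappears in the limit.

\begin{corollary}\label{cor:harmonic}
There is an absolute constant $\alpha>0$ with the following property. Let $X$ be a length space, $p<\infty$, and $\Omega\subset\R^2$ a bounded Lipschitz domain. If $u\in W^{1,2}(\Omega,\W_p(X))$ minimizes the Korevaar--Schoen energy among maps with the same trace, then $u$ has a locally $\alpha$-H\"older representative.
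\end{corollary}

One might hope for more when $X$ is Euclidean. The space $\W_2(\R)$ is a closed convex subset of $L_2(0,1)$, so Kirszbraun's theorem gives $e(\R^m,\W_2(\R))=1$ for all $m$. Logaritsch and Marchese~\cite{LM} showed that the constant $1$ fails for $2$-valued maps into the plane. For measures on $\R^3$ there is no dimension-free constant at all.

\begin{theorem}\label{thm:kirszbraun}
If $1<p<\infty$, then $e(\R^m,\W_p(\R^3))\ge c_p\,m^{1/(4p)}$. Consequently, for a normed space $E$, all Lipschitz maps from subsets of $E$ to $\W_p(\R^3)$ have Lipschitz extensions to $E$ if and only if $\dim E<\infty$.
\end{theorem}

Nor can Theorem~\ref{thm:main} be proved by finding a good barycenter. An \emph{$n$-mean} on a metric space $Y$ is a map $B\colon Y^n\to Y$ with $B(y,\dots,y)=y$. It has \emph{sensitivity} $\theta$ if
\[
d\bigl(B(y_1,\dots,y_n),B(y_1',\dots,y_n')\bigr)\le\theta\sum_{i=1}^n d(y_i,y_i').
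\]
A Lipschitz retract of a normed space has $n$-means of sensitivity $O(1/n)$. On $\W_p(X)$, the mixture $\frac1n\sum\mu_i$ has sensitivity $n^{-1/p}$.

\begin{theorem}\label{thm:means}
The sensitivity $\theta$ of any $n$-mean on $\W_p(\R^3)$ satisfies
\[
\theta\ge c_p\,n^{-1/p}\quad(1<p\le2),\qquad
\theta\ge c_p\,n^{-1+\frac1{p(p-1)}}\quad(2<p<\infty).
\]
In particular, for $1<p<\infty$ the space $\W_p(\R^3)$ is not a Lipschitz retract of any normed space.
\end{theorem}

The first bound is sharp. It applies to every selection of Wasserstein barycenters, whose stability is studied in~\cite{CDM}, and to every substitute for them. Eskenazis, Mendel, and Naor~\cite{EMN} used the universality of $\W_2(\R^3)$ to rule out barycenters that satisfy a uniform convexity inequality; Theorem~\ref{thm:means} assumes no such inequality. In Theorems~\ref{thm:kirszbraun} and~\ref{thm:means}, $\R^3$ may be replaced by any separable Banach space of dimension at least $3$, because such a space has a Lipschitz retraction onto a three-dimensional subspace.

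The second family of spaces in~\cite{Kovalev} consists of the spaces $X(n)$ of nonempty sets with at most $n$ points. Their extension constants grow at least linearly in $n$, even for $X=\R$~\cite{AK,Kovalev}. Their limit is the \emph{hyperspace} $\K(X)$ of nonempty compact sets with the Hausdorff metric $d_H$. Our construction gives a Lipschitz version of Wojdys\l awski's theorem~\cite{Woj} that hyperspaces of Peano continua are absolute retracts.

\begin{theorem}\label{thm:hyper}
If $X$ is $K$-quasiconvex, then $e(M,\K(X))\le CK$ for every metric space $M$.
\end{theorem}

The extension theorems rest on one observation. A path that carries a uniform mass distribution can transmit a fraction $\eps$ of that mass from one end to the other while no particle moves more than $\eps$ times its length. To average measures $y_i$, we therefore put mass on paths between the $y_i$ rather than on the $y_i$ themselves. A change of weights is then realized by a small motion of many particles. Theorem~\ref{thm:average} carries this out in the metric $W_\infty$, and so handles all $p$ at once. The negative results use the wire construction of Andoni, Naor, and Neiman~\cite{ANN}, together with an estimate that remains valid in a neighborhood of their measures.

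After the preliminaries in Section~\ref{sec:prelim}, we build the averaging map in Section~\ref{sec:average}. Theorems~\ref{thm:main} and~\ref{thm:hyper} and Corollary~\ref{cor:harmonic} follow in Section~\ref{sec:main}, and Theorem~\ref{thm:euclid} in Section~\ref{sec:euclid}. Theorems~\ref{thm:kirszbraun} and~\ref{thm:means} are proved in Section~\ref{sec:wires}. Section~\ref{sec:questions} gives a lower bound for $p=\infty$ and lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\Leb_h$ for Lebesgue measure on $[0,h]$ and put $\clip t=\min(1,\max(t,0))$. The distance $W_\infty$ makes sense for any two finite measures of equal mass. It satisfies $W_\infty(\sum\mu_k,\sum\nu_k)\le\sup_k W_\infty(\mu_k,\nu_k)$.

We also use the notation $W_p$ for measures on $\sigma$-compact subsets of $Y=\W_p(X)$. For such a probability measure $\Lambda$, let $\mix\Lambda=\int\mu\,d\Lambda(\mu)$. Then
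\begin{equation}\label{eq:mix}
W_p(\mix\Lambda,\mix\Lambda')\le W_p(\Lambda,\Lambda')\le W_\infty(\Lambda,\Lambda').
\end{equation}
For $p<\infty$ this is the convexity of the optimal cost~\cite[Theorem 4.8]{Villani}. The case $p=\infty$ follows since $W_\infty=\lim_{q\to\infty}W_q$.

\begin{lemma}\label{lem:qc}
If $X$ is $K$-quasiconvex, then $\W_p(X)$ and $\K(X)$ are complete and $2K$-quasiconvex.
\end{lemma}

\begin{proof}
Completeness is standard. Let $\mu,\nu$ be concentrated on countable sets, let $\sum\pi_k\delta_{(x_k,y_k)}$ be an optimal coupling, and let $\gamma_k$ be $Kd(x_k,y_k)$-Lipschitz paths from $x_k$ to $y_k$. Then $t\mapsto\sum\pi_k\delta_{\gamma_k(t)}$ is $KW_p(\mu,\nu)$-Lipschitz. Likewise, two finite sets are joined by moving along paths between those pairs of their points whose distance is at most the Hausdorff distance. These measures and sets are dense. Two arbitrary elements are joined by concatenating such paths along rapidly convergent approximating sequences.
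\end{proof}

The next lemma describes the two moves from which our couplings are made.

\begin{lemma}\label{lem:moves}
Let $\rho>0$.
\begin{enumerate}
\item[(a)] If $0\le\rho'\le\rho$, $0\le h'\le h$, and $x=\rho h-\rho'h'$, then $W_\infty(\rho\Leb_h,\ x\delta_0+\rho'\Leb_{h'})\le x/\rho$.
\item[(b)] If $x\ge0$, then $W_\infty(\rho\Leb_1+x\delta_1,\ x\delta_0+\rho\Leb_1)\le x/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $\rho'=0$ is clear. Otherwise the two measures are the images of $\Leb_{\rho h}$ under $t\mapsto t/\rho$ and $t\mapsto(t-x)^+/\rho'$. The difference of these maps is piecewise affine. Its values at the break points $0,x,\rho h$ are $0$, $x/\rho$, and $h-h'\in[0,x/\rho]$.

(b) The measures are the images of $\rho\Leb_{1+x/\rho}$ under $t\mapsto\min(t,1)$ and $t\mapsto(t-x/\rho)^+$.
\end{proof}

\section{Averaging along paths}\label{sec:average}

Let $(y_i)_{i\in I}$ be points of a metric space $Y$. For all $i,j\in I$, fix a Lipschitz path $\gamma_{ij}\colon[0,1]\to Y$ from $y_i$ to $y_j$. A \emph{profile} is a finitely supported function $u\colon I\to[0,1]$ with $\max u=1$. Put
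\[
h_{ij}(u)=\clip(8u_i+4u_j-8).
\]
If $h_{ij}(u)>0$, then $u_i>1/2$ and $u_j>0$. We will occupy the initial piece of $\gamma_{ij}$ of parameter length $h_{ij}(u)$. The occupied set is
\[
\sigma(u)=\bigcup_{h_{ij}(u)>0}\gamma_{ij}\bigl([0,h_{ij}(u)]\bigr)\in\K(Y).
\]
Given $N\ge2$, let $s=16\log(2N)$, and define a probability measure on $\sigma(u)$ by
\begin{equation}\label{eq:beta}
\beta(u)=\frac1Z\sum_{i,j}w_iw_j\,(\gamma_{ij})_\#\Leb_{h_{ij}(u)},
\qquad w_i=e^{su_i},\quad Z=\sum_{i,j}w_iw_jh_{ij}(u).
\end{equation}
Exponential weights are the usual source of logarithmic bounds in extension theorems, cf.~\cite{JLS,Basso}. The variable lengths $h_{ij}$ let a point $y_j$ enter the support gradually, as the metric $W_\infty$ requires.

\begin{theorem}\label{thm:average}
Let $u,v$ be profiles, $S=\supp u\cup\supp v$, and $\ell=\max_{i,j\in S}\Lip(\gamma_{ij})$. Then
\begin{equation}\label{eq:sigma}
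d_H(\sigma(u),\sigma(v))\le72\,\ell\,\|u-v\|_\infty .
\end{equation}
If each of the two supports has at most $N$ elements, then
\begin{equation}\label{eq:betalip}
W_\infty(\beta(u),\beta(v))\le300\,s\,\ell\,\|u-v\|_\infty .
\end{equation}
\end{theorem}

\begin{proof}
Let $\eps=\|u-v\|_\infty$. All indices below range over $S$, and primes refer to $v$. The paths $\gamma_{ij}$ lie in a set of diameter at most $3\ell$. We may therefore assume $\eps\le1/24$ when proving~\eqref{eq:sigma}, and $s\eps\le1/100$ when proving~\eqref{eq:betalip}. Note that $s>22$ and $|h_{ij}-h'_{ij}|\le12\eps$.

\textsc{Step 1: full paths.} Let $H=\{k:u_k\ge15/16\}$, a nonempty set. Call $i$ \emph{active} if $h_{ij}>0$ or $h'_{ij}>0$ for some $j$. In that case $\min(u_i,v_i)>1/2-\eps$. Since $8(15/16-\eps)+4(1/2-\eps)-8\ge1$, we obtain
\begin{equation}\label{eq:full}
h_{ki}=h'_{ki}=1\qquad(k\in H,\ i\text{ active}).
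\end{equation}
In particular, $y_i\in\sigma(u)\cap\sigma(v)$ for every active $i$. Together with $|h_{ij}-h_{ij}'|\le12\eps$, this proves~\eqref{eq:sigma}.

\textsc{Step 2: comparing densities.} Put $W=\sum_{i\in S}w_i$ and $W_H=\sum_{k\in H}w_k$. By the choice of $s$,
\[
W-W_H\le2Ne^{15s/16}=e^s\le W_H .
\]
Hence $W\le2W_H$. Since $h_{kl}=1$ for $k,l\in H$, we also have $Z\ge W_H^2\ge W^2/4$. It follows that
\[
e^{-2s\eps}(1-48\eps)\le Z'/Z\le e^{2s\eps}(1+48\eps),
\]
and so $|\log(Z'/Z)|\le5s\eps$. The densities $\rho_{ij}=w_iw_j/Z$ and $\rho'_{ij}=w'_iw'_j/Z'$ therefore satisfy
\begin{equation}\label{eq:dens}
|\log(\rho'_{ij}/\rho_{ij})|\le7s\eps .
\end{equation}
Let $\underline\rho_{ij}=\min(\rho_{ij},\rho'_{ij})$ and $\underline h_{ij}=\min(h_{ij},h'_{ij})$, and define
\[
\tau=\sum_{i,j}\underline\rho_{ij}\,(\gamma_{ij})_\#\Leb_{\underline h_{ij}},
\qquad
\kappa=\sum_{k\in H}\frac{w_k}{W_H}\,\delta_{y_k}.
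\]
We will move both $\beta(u)$ and $\beta(v)$ to the probability measure $\tau+(1-\tau(Y))\kappa$.

\textsc{Step 3: draining the excess.} The excess mass of $\beta(u)$ on $\gamma_{ij}$ is
\[
x_{ij}=\rho_{ij}h_{ij}-\underline\rho_{ij}\underline h_{ij}\le(12\eps+7s\eps)\rho_{ij}\le8s\eps\rho_{ij}.
\]
Let $x_i=\sum_jx_{ij}$. Lemma~\ref{lem:moves}(a), applied on each path, gives
\[
W_\infty\Bigl(\beta(u),\ \tau+\sum_ix_i\delta_{y_i}\Bigr)\le8s\eps\ell .
\]
The same holds for $\beta(v)$, with its own excess masses. In both cases $x_i=0$ unless $i$ is active, $\sum x_i=1-\tau(Y)$, and~\eqref{eq:dens} gives
\[
x_i\le8s\eps\,e^{7s\eps}\,w_iW/Z .
\]

\textsc{Step 4: pushing the excess to $H$.} For active $i$ and $k\in H$, the measure $\tau$ has the summand $\underline\rho_{ki}(\gamma_{ki})_\#\Leb_1$ by~\eqref{eq:full}. Use this summand and Lemma~\ref{lem:moves}(b) to transfer the mass $x_iw_k/W_H$ from $y_i$ to $y_k$. Each summand is used at most once. Since $\underline\rho_{ki}\ge e^{-7s\eps}w_kw_i/Z$, particles move at most
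\[
\frac{x_iw_k}{W_H\,\underline\rho_{ki}}\,\ell\le16s\eps\,e^{14s\eps}\ell\le19s\eps\ell .
\]
The resulting measure is $\tau+(1-\tau(Y))\kappa$. Thus $W_\infty(\beta(u),\beta(v))\le54s\eps\ell$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:hyper}}\label{sec:main}

The profiles will come from a Whitney cover. For $A\subset M$, write $\Delta(x)=\dist(x,A)$.

\begin{lemma}\label{lem:whitney}
Let $A\subset M$ be nonempty and separable. There are points $(a_i)_{i\in I}$ of $A$ and profiles $u(x)$, defined when $\Delta(x)>0$, such that:
\begin{enumerate}
\item[(a)] if $u_i(x)>0$, then $d(x,a_i)\le12\Delta(x)$;
\item[(b)] if $d(x,y)\le\Delta(x)/2$, then $\|u(x)-u(y)\|_\infty\le12\,d(x,y)/\Delta(x)$;
\item[(c)] if $A$ is $\lambda$-doubling, then $|\supp u(x)|\le3\lambda^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $r\in2^{\Z}$, enumerate a maximal $r$-separated subset of $A$ as $a_{r,1},a_{r,2},\dots$. Let
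\[
u_{r,j}(x)=\clip\min\Bigl\{\frac{2\Delta(x)}r-1,\ \ 3-\frac{\Delta(x)}r,\ \ 6-\frac{d(x,a_{r,j})}r,\ \ \min_{l<j}\frac{d(x,a_{r,l})}r-4\Bigr\},
\]
omitting the last term if $j=1$. If $u_{r,j}(x)>0$, then $r/2<\Delta(x)<3r$ and $d(x,a_{r,j})<6r$. This proves (a) and leaves at most three values of $r$ for each $x$. For each of them, some $a_{r,l}$ is within $4r$ of $x$, so $u_{r,j}(x)=0$ for all $j>l$. If $r\le\Delta(x)\le2r$ and $j$ is the first index with $d(x,a_{r,j})\le5r$, then $u_{r,j}(x)=1$. Hence $u(x)$ is a profile.

The function $u_{r,j}$ is $2/r$-Lipschitz. In the situation of (b), it vanishes at both $x$ and $y$ unless $r>\Delta(x)/6$, which proves (b). Finally, $A\cap B(x,6r)$ is covered by $\lambda^6$ balls of radius $r/4$, each containing at most one point $a_{r,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $L=1$ and let $Y=\W_p(X)$. By Lemma~\ref{lem:qc}, $f$ extends continuously to $\overline A$, and the points $y_i=f(a_i)$ are joined by paths with $\Lip(\gamma_{ij})\le2Kd(a_i,a_j)$. Use~\eqref{eq:beta} with $N=3\lambda^6$ to define
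\[
\Lambda(x)=\beta(u(x))\quad(x\notin\overline A),\qquad\Lambda(x)=\delta_{f(x)}\quad(x\in\overline A).
\]
By Lemma~\ref{lem:whitney}(a), the paths used in $\Lambda(x)$ have length at most $48K\Delta(x)$. Therefore
\begin{equation}\label{eq:near}
W_\infty(\Lambda(x),\delta_{f(a)})\le61K\,d(x,a),\qquad x\in M,\ a\in\overline A .
\end{equation}
Let $x,y\in M$ be distinct. If $d(x,y)\ge\Delta(x)/2$, choose $a\in\overline A$ with $d(x,a)\le2\Delta(x)$. Two applications of~\eqref{eq:near} give $W_\infty(\Lambda(x),\Lambda(y))\le CKd(x,y)$. If $d(x,y)<\Delta(x)/2$, then every $a_i$ with $i\in\supp u(x)\cup\supp u(y)$ is within $19\Delta(x)$ of $x$. Thus Theorem~\ref{thm:average} applies with $\ell\le76K\Delta(x)$, and Lemma~\ref{lem:whitney}(b) gives
\[
W_\infty(\Lambda(x),\Lambda(y))\le CK(\log\lambda)\,d(x,y).
\]
By~\eqref{eq:mix}, $F=\mix\Lambda$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
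The space $Y=\K(X)$ is separable. Embed it isometrically in some $\ell_\infty(\Gamma)$. Since $e(M,\ell_\infty(\Gamma))=1$ for all $M$, it suffices to extend the identity map of $A=Y$ to $\ell_\infty(\Gamma)$. Repeat the preceding proof with $\sigma$ in place of $\beta$ and~\eqref{eq:sigma} in place of~\eqref{eq:betalip}; part (c) of Lemma~\ref{lem:whitney} is not needed. We obtain a $CK$-Lipschitz map into $\K(Y)$ that sends each $y\in Y$ to $\{y\}$. Compose it with the union map $\K(\K(X))\to\K(X)$, which is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
We use Morrey's comparison argument, whose metric space version is developed in~\cite{LW}. Let $E(r)$ be the energy of $u$ on a disk of radius $r$ about a fixed point of $\Omega$. For almost every $r$, the restriction of $u$ to the boundary circle is an absolutely continuous loop $g\colon S^1\to\W_p(X)$ with $\int|g'|^2\le CrE'(r)$.

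Let $\ell$ be the length of $g$. If $\ell>0$, write $g=\gamma\circ\varphi$, where the loop $\gamma$ has constant speed and $\varphi\colon S^1\to S^1$ satisfies $|\varphi'|=2\pi|g'|/\ell$. By Theorem~\ref{thm:main}, $\gamma$ has a $C\ell$-Lipschitz extension to the unit disk. The harmonic extension of $\varphi$ maps the disk to itself and has Dirichlet integral at most $\int|\varphi'|^2$. The composition of the two extensions has trace $g$ and energy at most $C\int|g'|^2$. If $\ell=0$, use a constant map. Minimality gives $E(r)\le CrE'(r)$, hence $E(r)\le(r/R)^{1/C}E(R)$ for $r<R$. Morrey's lemma completes the proof.
\end{proof}

\section{Euclidean domains}\label{sec:euclid}

When $p$ is finite, the weights may have unbounded support, and we can take them Gaussian.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
If $p>m$, apply Theorem~\ref{thm:main} with $\lambda=5^m$. Suppose $p\le m$, and let $f\colon A\to Y=\W_p(X)$ be $1$-Lipschitz. We may assume that $A$ is closed. After increasing $m$ by one, we may also assume that $A$ has measure zero. Choose a Borel map $\pi\colon\R^m\setminus A\to A$ with countable range such that $|\pi(z)-z|\le2\Delta(z)$. Let $\gamma_{zz'}$ be a path from $f(\pi(z))$ to $f(\pi(z'))$, depending only on $\pi(z)$ and $\pi(z')$, with Lipschitz constant at most $D(z,z')=2K|\pi(z)-\pi(z')|$. For positive probability densities $w,v$ on $\R^m$, put
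\[
J(w,v)=\iint w(z)v(z')\,(\gamma_{zz'})_\#\Leb_1\,dz\,dz' .
\]

\textsc{Step 1: changing one density.} We claim that
\begin{equation}\label{eq:star}
W_p(J(w,v),J(\tilde w,v))\le
\|D\log(w/\tilde w)\|_{L_p(w\otimes v)}+\|D\log(w/\tilde w)\|_{L_p(\tilde w\otimes v)},
\end{equation}
where the logarithm is evaluated at $z$. On each path $\gamma_{zz'}$, use Lemma~\ref{lem:moves}(a) to lower the density from $w(z)$ to $\min(w,\tilde w)(z)$, draining the excess to the endpoint $f(\pi(z'))$. Particles move at most $D(1-\tilde w/w)^+\le D|\log(w/\tilde w)|$. The result is
\[
J(\min(w,\tilde w),v)+\Bigl(1-\int\min(w,\tilde w)\Bigr)\int v(z')\,\delta_{f(\pi(z'))}\,dz',
\]
with $J$ extended by the same formula. This measure is symmetric in $w$ and $\tilde w$, which proves~\eqref{eq:star}. The second argument of $J$ is treated in the same way.

\textsc{Step 2: Gaussian weights.} Let $G$ be a standard Gaussian vector in $\R^m$. For $x\notin A$, let $w_x$ be the density of $x+\Delta(x)G/\sqrt m$, and put $\Lambda(x)=J(w_x,w_x)$. Since $|\pi(z)-x|\le3|z-x|+2\Delta(x)$ and $p\le m$, we have
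\begin{equation}\label{eq:moment}
\|\pi(z)-x\|_{L_{2p}(w_x)}\le C\Delta(x).
\end{equation}
Hence $W_p(\Lambda(x),\delta_{f(a)})\le CK|x-a|$ for all $a\in A$.

Let $x-y=t\Delta(x)e$, where $|e|=1$ and $0\le t\le1/(4m)$. Put $\vartheta=\Delta(x)/\Delta(y)$, so that $|\vartheta-1|\le2t$. At $z=x+\Delta(x)G/\sqrt m$,
\begin{align*}
\log\frac{w_x}{w_y}(z)
&=-m\log\vartheta+\frac{\vartheta^2-1}2|G|^2+\vartheta^2t\sqrt m\,\langle G,e\rangle+\frac{m\vartheta^2t^2}2\\
&=\frac{\vartheta^2-1}2\bigl(|G|^2-m\bigr)+\vartheta^2t\sqrt m\,\langle G,e\rangle+O(mt^2).
\end{align*}
The $L_{2p}$ norms of $|G|^2-m$ and $\sqrt m\langle G,e\rangle$ are at most $C\sqrt{pm}$. Thus $\log(w_x/w_y)$ has norm at most $Ct\sqrt{pm}$ in $L_{2p}(w_x)$, and likewise in $L_{2p}(w_y)$. Apply~\eqref{eq:star} to each argument of $J$, and use H\"older's inequality and~\eqref{eq:moment}. We get
\[
W_p(\Lambda(x),\Lambda(y))\le CK\sqrt{pm}\,|x-y| .
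\]

\textsc{Step 3: conclusion.} Put $\Lambda(a)=\delta_{f(a)}$ on $A$. On a segment that avoids $A$, add up the local estimates. If a segment contains a point $a\in A$, compare both of its endpoints with $\delta_{f(a)}$. Hence $\Lambda$ is $CK\sqrt{pm}$-Lipschitz, and so is $\mix\Lambda$ by~\eqref{eq:mix}.
\end{proof}

\section{Wasserstein spaces over $\R^3$}\label{sec:wires}

Throughout this section $1<p<\infty$. Andoni, Naor, and Neiman~\cite{ANN} proved that the $1/p$-snowflake of every finite metric space embeds in $\W_p(\R^3)$ with distortion arbitrarily close to $1$. The measures in the next proposition are a variant of theirs. The additional information is in (c), which holds for arbitrary $\mu$ and $\mu'$.

\begin{proposition}\label{prop:wires}
Let $(A,d)$ be a finite metric space. There are measures $\mu_a\in\W_p(\R^3)$, $a\in A$, and a linear map $g\mapsto\tilde g$ from functions on $A$ to bounded continuous functions on $\R^3$, such that for all $a,b\in A$:
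\begin{enumerate}
\item[(a)] $c_p\,d(a,b)^{1/p}\le W_p(\mu_a,\mu_b)\le d(a,b)^{1/p}$;
\item[(b)] $\int\tilde g\,d(\mu_a-\mu_b)=g(a)-g(b)$;
\item[(c)] if $g$ is $1$-Lipschitz and $\mu,\mu'\in\W_p(\R^3)$, then
\[
\Bigl|\int\tilde g\,d(\mu-\mu')\Bigr|\le C_pW_p(\mu,\mu')\bigl(W_p(\mu,\mu_a)+W_p(\mu,\mu')\bigr)^{p-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{Step 1: wires.} Choose points $v_a\in\R^3$ such that the segments $[v_a,v_b]$ meet only at common endpoints. Let $\eta>0$ be small. Divide $[v_a,v_b]$, of length $\ell$, into $k$ equal steps, with $k$ chosen so that
\begin{equation}\label{eq:steps}
\tfrac12\eta\,d(a,b)\le k(\ell/k)^p\le\eta\,d(a,b).
\end{equation}
This is possible because $p>1$. Let $S$ be the set of all division points, including the $v_a$.

Extend each function $g$ on $A$ to the segments: on $[v_a,v_b]$, let it equal $g(a)$ on the first third, equal $g(b)$ on the last third, and be affine in between. If $g$ is $1$-Lipschitz, we claim that
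\begin{equation}\label{eq:snow}
|g(y)-g(y')|\le6|y-y'|^p/\eta,\qquad y,y'\in S .
\end{equation}
If $y,y'$ are $j$ steps apart on one segment, the left side is at most $3j\,d(a,b)/k$, and~\eqref{eq:steps} applies. If they do not lie on a common segment, then either both are in the thirds adjacent to a common vertex, and $g(y)=g(y')$, or $|y-y'|$ is bounded below independently of $\eta$. Thus~\eqref{eq:snow} holds once $\eta$ is small.

\textsc{Step 2: measures.} Let $n=|S|+1$. Dilate the configuration by the factor $(n/\eta)^{1/p}$, keeping the notation, and put
\[
\mu_a=\frac1n\Bigl(\delta_{v_a}+\sum_{y\in S}\delta_y\Bigr).
\]
Moving mass $1/n$ across each step of $[v_a,v_b]$ turns $\mu_a$ into $\mu_b$. By~\eqref{eq:steps}, this proves the upper bound in (a).

\textsc{Step 3: test functions.} Let $\tilde g$ be the linear Whitney extension of $ng$ from $S$ to $\R^3$~\cite[Chapter VI, \S2]{Stein}. Then (b) is clear. The function $\tilde g$ is continuous, and it is smooth off $S$. With $\Delta(z)=\dist(z,S)$, the quantity $\Delta(z)|\nabla\tilde g(z)|$ is at most $C$ times the oscillation of $ng$ on $S\cap B(z,C\Delta(z))$. After the dilation, \eqref{eq:snow} reads $|ng(y)-ng(y')|\le6|y-y'|^p$. Hence $|\nabla\tilde g|\le C_p\Delta^{p-1}$, and
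\[
|\tilde g(z)-\tilde g(z')|\le C_p|z-z'|\bigl(\Delta(z)+|z-z'|\bigr)^{p-1}.
\]
Integrate over an optimal coupling of $\mu$ and $\mu'$. H\"older's inequality and the bound $\|\Delta\|_{L_p(\mu)}\le W_p(\mu,\mu_a)$ give (c). The lower bound in (a) follows from (b) and (c) with $g=d(\cdot,a)$, $\mu=\mu_a$, and $\mu'=\mu_b$.
\end{proof}

By (c), a Lipschitz map that stays near the measures $\mu_a$ produces a Lipschitz partition of unity, possibly signed. In high dimensions this is impossible, for the same reason that underlies the lower bound $m^{1/4}$ for Banach space targets~\cite[Theorem 1.17]{MN}.

\begin{proof}[Proof of Theorem~\ref{thm:kirszbraun}]
Let $U\subset\R^m$ be a closed ball of radius $\sqrt m$, and let $A$ be a maximal $1$-separated subset of $U$. The map $a\mapsto\mu_a$ of Proposition~\ref{prop:wires} is $1$-Lipschitz. Suppose that it has an $L$-Lipschitz extension $F\colon U\to\W_p(\R^3)$, where $L\ge1$.

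\textsc{Step 1: a partition of unity.} For $x\in U$, define a linear functional
\[
\Phi_x(g)=g(a)+\int\tilde g\,d(F(x)-\mu_a).
\]
By (b), it does not depend on $a$. Let $a(x)\in A$ be within distance $1$ of $x$. By (c), there is $R=C_pL^p\ge1$ such that every $1$-Lipschitz function $g$ satisfies
\begin{equation}\label{eq:Phi}
|\Phi_x(g)-g(a(x))|\le R,\qquad|\Phi_x(g)-\Phi_y(g)|\le R|x-y| .
\end{equation}
The second estimate is obtained for $|x-y|\le1$ and extends to all $x,y$ because $U$ is convex.

Write $\Phi_x(g)=\sum_a\phi_a(x)g(a)$. Every function $A\to[-1,1]$ is $2$-Lipschitz, so
\[
\sum_a|\phi_a(x)|\le3R,\qquad\sum_a|\phi_a(x)-\phi_a(y)|\le2R|x-y| .
\]
At almost every point, $\sum_a|\langle\nabla\phi_a,e\rangle|\le2R|e|$ for all $e\in\R^m$. Averaging over a standard Gaussian vector $e$ gives $\sum_a|\nabla\phi_a|\le3R\sqrt m$.

\textsc{Step 2: the divergence theorem.} Let $T=12R$, and define
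\[
H_a(x)=(x-a)e^{-|x-a|^2/T^2},\qquad V=\sum_a\phi_aH_a .
\]
We have $|H_a|\le T$, so $|V|\le36R^2$. The function
\[
g_x(a)=\dv H_a(x)=\bigl(m-2|x-a|^2/T^2\bigr)e^{-|x-a|^2/T^2}
\]
is $3m/T$-Lipschitz in $a$, and $g_x(a(x))\ge3m/4$. By~\eqref{eq:Phi}, $\Phi_x(g_x)\ge m/2$. Therefore
\[
\dv V(x)=\Phi_x(g_x)+\sum_a\langle\nabla\phi_a(x),H_a(x)\rangle\ge\frac m2-36R^2\sqrt m
\]
almost everywhere. On the other hand, the average of $\dv V$ over $U$ is at most $\sqrt m\sup|V|\le36R^2\sqrt m$. Hence $R^2\ge\sqrt m/144$, that is, $L\ge c_pm^{1/(4p)}$.

\textsc{Step 3: normed spaces.} If $\dim E<\infty$, apply Theorem~\ref{thm:main}. Otherwise, by Dvoretzky's theorem, $E$ contains $2$-isomorphic copies of all the spaces $\R^m$. Place one of the finite sets above in each copy, and translate these sets so far apart that the maps combine into one Lipschitz map. This map has no Lipschitz extension to $E$.
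\end{proof}

For Theorem~\ref{thm:means} we need a Markov type inequality. It is essentially known; the proof combines a lifting argument as in~\cite{Zolotov} with the martingale decomposition used in~\cite{NPSS}. Put $q=\min(p,2)$.

\begin{lemma}\label{lem:markov}
Let $(Z_t)$ be a stationary reversible Markov chain on a finite set, and let $\Psi$ map this set to $\W_p(\R^3)$. For every integer $t\ge1$,
\[
\|W_p(\Psi(Z_t),\Psi(Z_0))\|_p\le C_p\,t^{1/q}\,\|W_p(\Psi(Z_1),\Psi(Z_0))\|_p .
\]
\end{lemma}

\begin{proof}
By approximation, assume that the measures $\Psi(z)$ have finite supports. Choose optimal couplings $\pi_{zz'}$ of $\Psi(z)$ and $\Psi(z')$ such that $\pi_{z'z}$ is the transpose of $\pi_{zz'}$. The symmetric two-step law $\mathbb P(Z_0=z,Z_1=z')\,\pi_{zz'}(x,x')$ defines a stationary reversible chain $\xi_t=(Z_t,X_t)$. Given the trajectory of $Z$, the point $X_t$ has law $\Psi(Z_t)$. It therefore suffices to prove that $\|X_t-X_0\|_p\le C_pt^{1/q}\|X_1-X_0\|_p$.

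Let $b(\xi)=\mathbb E[X_1-X_0\mid\xi_0=\xi]$. The variables
\[
M_j=X_{j+1}-X_j-b(\xi_j),\qquad M_j'=X_j-X_{j+1}-b(\xi_{j+1})
\]
are martingale differences in forward and backward time, respectively. Their $L_p$ norms are at most $2\|X_1-X_0\|_p$, and
\[
2(X_t-X_0)=\sum_{j<t}M_j-\sum_{j<t}M'_j+b(\xi_0)-b(\xi_t).
\]
Burkholder's inequality bounds each of the two sums as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Let $B$ be an $n$-mean of sensitivity $\theta$. Comparing two constant tuples shows that $n\theta\ge1$. We construct a chain of $n$-tuples that travels at linear speed while its mean can only diffuse.

\textsc{Step 1: the chain.} Let $j\ge1$ be an integer to be chosen later, and put
\[
D=16nj,\qquad k=16nj^2,\qquad t=kn .
\]
Let $A=(\Z/4k\Z)^m$, with the maximum of the cyclic distances as its metric. The states are the $n$-tuples $(a_1,\dots,a_n)\in A^n$ of diameter at most $D$. To make a step, choose $i$ uniformly from $\{1,\dots,n\}$. Then, independently in each of the $m$ coordinates, add a random sign to $a_i$, unless this would make the diameter in that coordinate exceed $D$. The transition matrix is symmetric, so the uniform distribution gives a stationary reversible chain $Z_s=(a_1(s),\dots,a_n(s))$. Under this distribution the $m$ coordinates are independent.

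\textsc{Step 2: linear speed.} Let $N_i(s)$ be the number of times that $i$ is chosen in the first $s$ steps. By Kolmogorov's maximal inequality, with probability at least $1-4nk/D^2=3/4$ we have
\begin{equation}\label{eq:counts}
|N_i(s)-s/n|\le D/2\qquad\text{for all $i$ and all $s\le t$.}
\end{equation}
Suppose that~\eqref{eq:counts} holds. Consider a coordinate in which all the $a_i$ start at $0$ and all $t$ signs are positive. No move in this coordinate is blocked. There $a_1$ ends at $N_1(t)\in[k/2,3k/2]$, since $D\le k$. Given the chosen indices, this event occurs independently in different coordinates, with a positive probability that does not depend on $m$. For large $m$, therefore,
\[
\mathbb P\bigl(d(a_1(t),a_1(0))\ge k/2\bigr)\ge1/2 .
\]

\textsc{Step 3: conclusion.} Take the measures $\mu_a$ of Proposition~\ref{prop:wires} for $A$, and let
\[
\Psi(a_1,\dots,a_n)=B(\mu_{a_1},\dots,\mu_{a_n}).
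\]
One step of the chain moves $\Psi$ by at most $\theta$. Also, $\Psi(a_1,\dots,a_n)$ is within $n\theta D^{1/p}$ of $\mu_{a_1}$. Step~2, Proposition~\ref{prop:wires}(a), and Lemma~\ref{lem:markov} give
\[
c_pk^{1/p}\le n\theta D^{1/p}+(kn)^{1/q}\theta .
\]
Since $D=k/j$, the choice $j=\lceil(2n\theta/c_p)^p\rceil$ makes the first term on the right at most half of the left side. With a new constant, we obtain
\[
\theta\ge c_p\,k^{1/p-1/q}\,n^{-1/q}.
\]
For $p\le2$ this is the assertion. For $p>2$, use $k\le C_p\,n(n\theta)^{2p}$ to get $(n\theta)^{p-1}\ge c_pn^{1/p}$, which is the second bound.

In both cases $n\theta\to\infty$ as $n\to\infty$. If $\W_p(\R^3)$ were a Lipschitz retract of a normed space, then retracting the arithmetic mean would give $\theta=O(1/n)$.
\end{proof}

\section{Lower bounds and open questions}\label{sec:questions}

Theorem~\ref{thm:means} shows that $\W_p(c_0)$ is not an absolute Lipschitz retract for $1<p<\infty$, although $c_0$ is one. It leaves out the bottleneck metric used in~\cite{Kovalev}. The next result shows that the theorem of~\cite{Kovalev} has no analogue for $\W_\infty$ either.

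\begin{proposition}\label{prop:lower}
Every normed space $E$ of dimension $m<\infty$ satisfies
\[
c\sqrt m\le e(E,\W_\infty(c_0))\le Cm .
\]
\end{proposition}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. Let $U_r$ be the closed ball of radius $r$ about the origin of $E$, and let $A$ be a maximal $1$-separated subset of $U_{2m}$. Join two points of $A$ by an edge of length $1$ if their distance is at most $3$. The resulting metric graph $G$ satisfies $\|a-b\|/3\le d_G(a,b)\le2\|a-b\|$ on $A$.

Since free groups are residually finite, $G$ has a finite connected cover $\tilde G$ of girth greater than $100m$. Embed the vertex set $\tilde V$ of $\tilde G$ isometrically in $c_0$, and let $f(a)$ be the uniform measure on the fiber over $a$. Lifting paths shows that $f\colon A\to\W_\infty(c_0)$ is $2$-Lipschitz. Suppose that it has an $L$-Lipschitz extension $F$ to $U_{2m}$, with $1\le L\le m$.

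\textsc{Step 1: retracting to the graph.} Let $z\in c_0$ be within $L$ of some $v_0\in\tilde V$. For $t\in\tilde G$, put
\[
\chi_z(t)=\max_{v\in\tilde V}\bigl(d(t,v)-2\|z-v\|\bigr).
\]
We have $\chi_z(v_0)\le L$ and $\chi_z(t)\ge d(t,v_0)-2L$. Hence a minimum point $t(z)$ lies within $3L$ of $v_0$. For $t\in B(v_0,6L)$, the maximum is attained only at vertices in $B(v_0,10L)$, where $\tilde G$ is a tree. Given such a $t$, some vertex that attains the maximum at $t(z)$ is not in the direction of $t$; otherwise $t(z)$ would not be a minimum point. Therefore
\[
\chi_z(t)\ge\chi_z(t(z))+d(t,t(z)).
\]
So $t(z)$ is unique. Since $|\chi_z-\chi_{z'}|\le2\|z-z'\|$, adding this inequality to its counterpart for $z'$ gives $d(t(z),t(z'))\le2\|z-z'\|$ whenever $\|z-z'\|\le1$. Let $\Pi(z)$ be the projection of $t(z)$ to $G$.

\textsc{Step 2: volume growth.} If $a'\in A$ is within $1$ of $x$, then $\supp F(x)$ lies within $L$ of the fiber over $a'$. So we may define
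\[
\phi_a(x)=F(x)\{z:d_G(\Pi(z),a)\le\tfrac12\},\qquad
\psi_a(x)=F(x)\{z:d_G(\Pi(z),a)\le\tfrac34\}.
\]
These functions are upper semicontinuous, and $\sum_a\phi_a\ge1$ and $\sum_a\psi_a\le2$. Moreover, $\phi_a$ vanishes outside $a+U_{12L}$, and $\psi_a(y)\ge\phi_a(x)$ whenever $\|x-y\|\le1/(8L)$. The Brunn--Minkowski inequality, applied to the superlevel sets of $\phi_a$, yields
\[
\int_{U_{2m}}\psi_a\ge\Bigl(1+\frac1{96L^2}\Bigr)^m\int_{U_{2m-1}}\phi_a .
\]
Sum over $a$. The volume of $U_{2m}$ is at most twice that of $U_{2m-1}$, so $(1+1/(96L^2))^m\le4$. Hence $L\ge c\sqrt m$.
\end{proof}

Our upper and lower bounds do not determine the exact growth in the dimension of the domain.

\begin{question}
What is the order of growth of $e(\R^m,\W_2(\R^3))$? By Theorems~\ref{thm:euclid} and~\ref{thm:kirszbraun}, it is between $m^{1/8}$ and $m^{1/2}$. Which of the two bounds in Proposition~\ref{prop:lower} is closer to the truth?
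\end{question}

The wires of Proposition~\ref{prop:wires} must not cross, so that construction needs three dimensions.

\begin{question}
Is $e(\R^m,\W_2(\R^2))$ bounded independently of $m$? Is $\W_2(\R^2)$ a Lipschitz retract of a normed space?
\end{question}

\begin{question}
Are energy minimizing maps from domains in $\R^m$ to $\W_2(\R^d)$ continuous when $m\ge3$ and $d\ge2$?
\end{question}

\section*{AI use disclosure}

This paper was written by Claude, an AI system made by Anthropic.

\begin{thebibliography}{99}

\bibitem{AK}
E.~Akofor and L.~V. Kovalev.
\newblock Growth rate of Lipschitz constants for retractions between finite subset spaces.
\newblock {\em Studia Math.}, 260:317--326, 2021.

\bibitem{Almgren}
F.~J. Almgren, Jr.
\newblock {\em Almgren's big regularity paper}.
\newblock World Scientific, 2000.

\bibitem{AP}
L.~Ambrosio and D.~Puglisi.
\newblock Linear extension operators between spaces of Lipschitz maps and optimal transport.
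\newblock {\em J. Reine Angew. Math.}, 764:1--21, 2020.

\bibitem{ANN}
A.~Andoni, A.~Naor, and O.~Neiman.
\newblock Snowflake universality of Wasserstein spaces.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 51:657--700, 2018.

\bibitem{Basso}
G.~Basso.
\newblock Lipschitz extension theorems with explicit constants.
\newblock arXiv:2310.13554.

\bibitem{BDG}
P.~Bouafia, T.~De~Pauw, and J.~Goblet.
\newblock Existence of $p$ harmonic multiple valued maps into a separable Hilbert space.
\newblock {\em Ann. Inst. Fourier}, 65:763--833, 2015.

\bibitem{Brenier}
Y.~Brenier.
\newblock Extended Monge--Kantorovich theory.
\newblock In {\em Optimal transportation and applications}, Lecture Notes in Math. 1813, pages 91--121. Springer, 2003.

\bibitem{CDM}
G.~Carlier, A.~Delalande, and Q.~M\'erigot.
\newblock Quantitative stability of barycenters in the Wasserstein space.
\newblock {\em Probab. Theory Related Fields}, 188:1257--1286, 2024.

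\bibitem{DLS}
C.~De~Lellis and E.~N. Spadaro.
\newblock $Q$-valued functions revisited.
\newblock {\em Mem. Amer. Math. Soc.}, 211(991), 2011.

\bibitem{EMN}
A.~Eskenazis, M.~Mendel, and A.~Naor.
\newblock Nonpositive curvature is not coarsely universal.
\newblock {\em Invent. Math.}, 217:833--886, 2019.

\bibitem{JLS}
W.~B. Johnson, J.~Lindenstrauss, and G.~Schechtman.
\newblock Extensions of Lipschitz maps into Banach spaces.
\newblock {\em Israel J. Math.}, 54:129--138, 1986.

\bibitem{Kovalev}
L.~V. Kovalev.
\newblock Symmetric products and finite subset spaces of absolute Lipschitz retracts.
\newblock arXiv:2610.10976.

\bibitem{LS}
U.~Lang and T.~Schlichenmaier.
\newblock Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
\newblock {\em Int. Math. Res. Not.}, 58:3625--3655, 2005.

\bibitem{Lavenant}
H.~Lavenant.
\newblock Harmonic mappings valued in the Wasserstein space.
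\newblock {\em J. Funct. Anal.}, 277:688--785, 2019. Numbering as in arXiv:1712.07528.

\bibitem{LN}
J.~R. Lee and A.~Naor.
\newblock Extending Lipschitz functions via random metric partitions.
\newblock {\em Invent. Math.}, 160:59--95, 2005.

\bibitem{Lisini}
S.~Lisini.
\newblock Characterization of absolutely continuous curves in Wasserstein spaces.
\newblock {\em Calc. Var. Partial Differential Equations}, 28:85--120, 2007.

\bibitem{LM}
P.~Logaritsch and A.~Marchese.
\newblock Kirszbraun's extension theorem fails for Almgren's multiple valued functions.
\newblock arXiv:1408.2426.

\bibitem{LW}
A.~Lytchak and S.~Wenger.
\newblock Regularity of harmonic discs in spaces with quadratic isoperimetric inequalities.
\newblock {\em Calc. Var. Partial Differential Equations}, 55:Art.~98, 2016.

\bibitem{MN}
M.~Mendel and A.~Naor.
\newblock Spectral calculus and Lipschitz extension for barycentric metric spaces.
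\newblock {\em Anal. Geom. Metr. Spaces}, 1:163--199, 2013.

\bibitem{NPSS}
A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield.
\newblock Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces.
\newblock {\em Duke Math. J.}, 134:165--197, 2006.

\bibitem{Ohta}
S.~Ohta.
\newblock Extending Lipschitz and H\"older maps between metric spaces.
\newblock {\em Positivity}, 13:407--425, 2009.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, 1970.

\bibitem{Villani}
C.~Villani.
\newblock {\em Optimal transport: old and new}.
\newblock Springer, 2009.

\bibitem{Woj}
M.~Wojdys\l awski.
\newblock R\'etractes absolus et hyperespaces des continus.
\newblock {\em Fund. Math.}, 32:184--192, 1939.

\bibitem{Zolotov}
V.~Zolotov.
\newblock Markov type constants, flat tori and Wasserstein spaces.
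\newblock {\em Geom. Dedicata}, 195:249--263, 2018.

\end{thebibliography}

\end{document}
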